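\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\PT}{\widehat{\mathbb{T}}}
\newcommand{\sPT}{\mathrm{s}\widehat{\mathbb{T}}}
\newcommand{\dSet}{\widehat{\Omega}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\sOp}{\mathbf{sOp}}
\newcommand{\sCyc}{\mathbf{sCyc}}
\newcommand{\Cyc}{\mathbf{Cyc}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fN}{\mathfrak{N}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\Herm}{Herm}
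\DeclareMathOperator{\Legs}{Legs}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{Inner Kan complexes model higher cyclic operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We carry out the Cisinski--Moerdijk program for the category $\Xi$ of unrooted trees of Hackney, Robertson and Yau. Presheaves of sets on $\Xi$ admit a model structure whose fibrant objects are exactly the inner Kan complexes. It is Quillen equivalent to simplicial colored cyclic operads and to complete Segal presheaves. We prove the same theorem for cyclic operads with an arbitrary involution on their colors, and identify the resulting homotopy theory with that of cyclic $\infty$-operads equipped with a set of Hermitian colors.
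\end{abstract}

\maketitle

A nondegenerate symmetric bilinear form identifies a finite-dimensional real vector space with its dual. Multilinear maps between such spaces therefore do not distinguish inputs from outputs, and they form a colored version of a cyclic operad \cite{GK}. In this example there are two ways for colors to be the same. The planes with forms $x^2+y^2$ and $x^2-y^2$ are isomorphic in the underlying operad, but they are not isometric, and the cyclic structure tells them apart. A homotopy theory of colored cyclic operads has to take a position on this distinction.

Hackney, Robertson and Yau introduced a category $\Xi$ of unrooted trees and proved a nerve theorem \cite[Theorem 6.7]{HRY}. It says that three conditions on a presheaf of sets on $\Xi$ are equivalent: being the nerve of a colored cyclic operad, having unique fillers for inner horns, and satisfying a strict Segal condition. They also constructed model structures for the homotopical form of the third condition. For rooted trees each of the three conditions has a homotopical form, and Cisinski and Moerdijk proved that the resulting model categories are Quillen equivalent \cite{CM1,CM2,CM3}. The introduction of \cite{HRY} expresses doubt that this program can be completed in the cyclic case, because freely adjoining a dagger does not preserve equivalences of categories.

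Two neighboring problems have since been solved. Drummond-Cole and Hackney \cite{DCH2} and Doherty and Hackney \cite{DH} allow an involution on the set of colors and replace $\Xi$ by a category $\Upsilon$. They establish the analogues of the Cisinski--Moerdijk theorems, with weak equivalences created by the underlying operads. Their theory does not separate isomorphism from isometry, and its cofibrant objects have no self-dual colors, whereas in \cite{HRY} every color is self-dual. Akasaka \cite{A1,A2,A3} treats dagger categories, which are the cyclic operads of \cite{HRY} having only unary operations. These papers construct equivalent Bergner, Joyal and Rezk model structures based on coherent unitary equivalences. In \cite{A1} the fibrant dagger simplicial sets are shown to be quasi-categories, but no converse is asserted.

We complete the program in all arities, and without restriction on the involution. Write $\sCyc_\Upsilon$ for the category of simplicial cyclic operads with an involutive set of colors, and $\sCyc_\Xi$ for the full subcategory where the involution is trivial.

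\begin{maintheorem}
Let $\TT$ be $\Xi$ or $\Upsilon$. There are combinatorial model structures and left Quillen equivalences
\[
\sCyc_\TT \xleftarrow{\ \fC\ } \Set^{\TT^{op}} \xrightarrow{\ \disc\ } \mathbf{sSet}^{\TT^{op}}.
\]
The fibrant objects are, respectively, the locally Kan cyclic operads, the presheaves with fillers for all inner horns, and the complete Segal presheaves. In the first two categories, a map is a weak equivalence if and only if it is an equivalence of underlying $\infty$-operads and every self-dual color of the target is unitarily equivalent to the image of a self-dual color. The cofibrations of $\Set^{\Xi^{op}}$ are the normal monomorphisms.
\end{maintheorem}

This is the combination of Theorems \ref{thm sets}, \ref{thm operads}, \ref{thm nerve} and \ref{thm segal}. Unitary equivalence is defined in Definition \ref{def unitary}; in the opening example it is isometry. For $\Upsilon$ our model structures are not those of \cite{DH}, since they have more cofibrations and fewer weak equivalences. Specializing to unary operations, we find that the fibrant objects of Akasaka's dagger Joyal model structure are exactly the dagger quasi-categories (Corollary \ref{cor dagger}).

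We also determine how the theories are related. An object of ours is a cyclic $\infty$-operad in the sense of \cite{DH} together with a set of components of the homotopy fixed points of its space of colors (Theorem \ref{thm pairs}). For categories, this way of describing a dagger is due to Stehouwer and Steinebrunner \cite{SS} and to Ferrer et al.\ \cite{F}, and it is compared with model structures in \cite{A3}. Finally, one feature of the rooted theory does fail: the $\infty$-category presented by $\Set^{\Xi^{op}}$ is not compactly generated (Proposition \ref{prop infinite}).

The proofs use no tensor product of unrooted trees. From \cite{DCH1,DH} we take the idea of exploiting both adjoints of the functor that forgets the cyclic structure. We combine it with abstract intervals, as used for enriched categories by Berger and Moerdijk \cite{BM2} and for dagger categories in \cite{A1}.

\subsection*{Overview}
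The first section compares rooted and unrooted trees and lists the dendroidal results that we use. The second gives a general construction of model structures. We apply it to presheaves of sets in the third section, and to simplicial cyclic operads in the fourth, where we also study the coherent nerve. The fifth section treats complete Segal presheaves. The last one contains the comparison with \cite{DH}.

\subsection*{Notational conventions}
We write $\widehat{\mathbb C}$ for presheaves of sets on $\mathbb C$, and $C_2$ for the group of order two. A map is \emph{$I$-injective} if it has the right lifting property with respect to $I$. A map of simplicial operads has a property \emph{locally} if it has it on every space of operations. As in \cite{HRY,DH}, every tree and every operation has at least one leg. We will use that an adjunction is Quillen as soon as the left adjoint preserves cofibrations and the right adjoint preserves fibrations between fibrant objects \cite[Proposition 7.15]{JT}.

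\section{Unrooted trees and their presheaves}\label{sec trees}

In this section we compute what happens to boundaries and horns under restriction to rooted trees. This is all the combinatorics that we will need.

Trees are those of \cite[Definition 1.3]{HRY}, and $\eta$ is the tree with no vertex. A subgraph $R$ is nonempty and connected, and contains every edge incident to one of its vertices. Its set of inner edges is $\Int R$. An \emph{arc} is an oriented edge. If $R$ has a vertex, then $\Legs R$ is the set of its legs, oriented to point into $R$. If $R$ is an edge, then $\Legs R$ consists of its two arcs.

A morphism $\phi$ of $\Upsilon$ consists of a function on arcs which commutes with reversal, and a function on subgraphs. It must map $\Legs R$ bijectively to $\Legs\phi(R)$, and preserve unions and intersections of overlapping subgraphs (see \cite[\S4]{DH} and \cite[Appendix A.1]{Hac}). Forgetting orientations gives the morphisms of $\Xi$ \cite[Definition 1.12]{HRY}. Call a morphism \emph{constant} if it factors through $\eta$. A nonconstant morphism of $\Xi$ has exactly one lift to $\Upsilon$, since the images of the vertices determine how the sides of each edge are matched. A constant morphism has two lifts, which differ by the flip of $\eta$.

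For $X\in\widehat\Upsilon$, the set of \emph{colors} $\col X=X_\eta$ is a $C_2$-set under the flip, and its fixed points are the \emph{self-dual} colors. By the last paragraph, $\widehat\Xi$ is the full subcategory of $\widehat\Upsilon$ in which all colors are self-dual. From now on $\TT$ denotes either $\Xi$ or $\Upsilon$, and $\TT[S]$ is the presheaf represented by $S$. Let $\epsilon$ be the presheaf with one element on each linear tree and none on other trees. Maps $\epsilon\to X$ are self-dual colors of $X$. Thus $\epsilon=\Xi[\eta]$, while $\Upsilon[\eta]$ has two colors and $\epsilon=\Upsilon[\eta]/C_2$.

A \emph{rooting} of $R$ is an element $r\in\Legs R$; when $\TT=\Xi$ we identify the two rootings of an edge. The pair $(R,r)$ is an object of the dendroidal category $\Omega$. Forgetting the root is a faithful functor $\iota\colon\Omega\to\TT$, and we put
\[
u=\iota^*\colon\PT\to\dSet .
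\]
This functor preserves limits and colimits. We use the following fact from \cite[\S2]{HRY}. It passes from $\Xi$ to $\Upsilon$ by the description of lifts above.
\begin{enumerate}[(R)]
\item Let $T$ be a rooted tree and let $\phi\colon\iota T\to S$ have image $R$. There is exactly one rooting $r$ of $R$, namely the image of the root, for which $\phi$ is a morphism $T\to(R,r)$ of $\Omega$ followed by the inclusion of $R$.
\end{enumerate}

A \emph{face} of $S$ is obtained from a subgraph by contracting some inner edges. Faces give subobjects of $\TT[S]$. Every morphism into $S$ factors through a least face, obtained from its image by contracting the inner edges that it misses. The \emph{boundary} $\partial\TT[S]$ is the union of the proper faces. For $e\in\Int S$, the \emph{inner horn} $\Lambda^e\TT[S]$ is the union of the faces other than $S$ and $S/e$. The \emph{Segal core} $\Sc[S]$ is the union of the subgraphs with at most one vertex. A presheaf is an \emph{inner Kan complex} if it has fillers for inner horns, and \emph{inner fibrations} are defined similarly.

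\begin{lemma}\label{lem trees}
Let $T$ be a rooted tree and $S$ a tree.
\begin{enumerate}
\item The functor $\iota_!$ takes the boundary, inner horn and Segal core inclusions of $T$ to those of $\iota T$.
\item We have $u\TT[S]=\colim\Omega[R,r]$. The colimit is over the rooted subgraphs of $S$, ordered by those inclusions which are morphisms of $\Omega$.
\item If $S\neq\eta$, then $u\partial\TT[S]\to u\TT[S]$ is a pushout of
\[
\coprod_{s\in\Legs S}\bigl(\partial\Omega[S,s]\to\Omega[S,s]\bigr).
\]
The same holds with $\Lambda^e$ in place of $\partial$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a presheaf $A$ has subobjects $A_p$, indexed monotonically by a poset, and that for each element of $A$ there is a least $p$ such that $A_p$ contains it. Then $A=\colim A_p$, as one checks elementwise. This applies to the faces contained in a boundary, horn or Segal core, over both $\Omega$ and $\TT$. Since $T$ and $\iota T$ have the same faces, and $\iota_!$ preserves colimits and representables, we obtain (1). By (R) it also applies to the subobjects $\Omega[R,r]$ of $u\TT[S]$, which gives (2).

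For (3), an element outside the boundary or horn has least face $S$ or $S/e$, so its image is $S$. By (R) it lies in $\Omega[S,s]$ for exactly one $s$. The boundary or horn meets $\Omega[S,s]$ in the corresponding dendroidal boundary or horn. Hence the square in question is a pushout of sets at every rooted tree.
\end{proof}

Regard simplicial sets as dendroidal sets supported on linear trees. Applying (2) to linear trees and taking colimits gives, for a simplicial set $K$,
\begin{equation}\label{eq linear}
u\iota_!K\cong K\amalg K^{op}\quad(\TT=\Upsilon),\qquad
u\iota_!K\cong K\amalg_{K_0}K^{op}\quad(\TT=\Xi).
\end{equation}
We write $\JJ$ for the nerve of the contractible groupoid on $\{0,1\}$.

\subsection{The rooted theory}
We use the following theorems of Cisinski and Moerdijk; see also \cite{HM}.
\begin{enumerate}[(D1)]
\item The category $\dSet$ has a left proper combinatorial model structure. Its cofibrations are generated by the boundary inclusions, its fibrant objects are the inner Kan complexes, and inner horn inclusions are trivial cofibrations. A map between fibrant objects is a fibration if and only if it is an inner fibration and an isofibration on homotopy categories, or equivalently an inner fibration which lifts against $\{0\}\to\JJ$ \cite[\S2]{CM1}. It is a weak equivalence if and only if it is fully faithful and essentially surjective \cite[\S3]{CM2}.
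\item The category $\sOp$ of simplicial colored operads has a combinatorial model structure. The weak equivalences are the essentially surjective local weak equivalences. The fibrations are the local Kan fibrations which are isofibrations on homotopy categories, and the trivial fibrations are the local trivial fibrations which are surjective on colors. The coherent nerve adjunction $W_!\colon\dSet\rightleftarrows\sOp\colon N$ is a Quillen equivalence \cite[Theorems 1.14 and 8.15]{CM3}.
\item A Reedy fibrant dendroidal space is local for Segal cores if and only if it is local for inner horns. The inclusion of $\dSet$ into the Rezk localization of dendroidal spaces is a left Quillen equivalence \cite[\S\S5--6]{CM2}.
\end{enumerate}

\section{Model structures from intervals}\label{sec general}

This section isolates an argument that we will use twice. It produces a model structure with prescribed fibrant objects from a functor to a known model category. Other results with this aim can be found in \cite{Sta}.

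Fix the following data.
\begin{itemize}
\item A locally presentable category $\mathcal N$, a combinatorial model category $\mathcal M$, and a colimit-preserving functor $u\colon\mathcal N\to\mathcal M$. We call $f$ an \emph{underlying equivalence} if $uf$ is a weak equivalence.
\item A colimit-preserving functor $\col\colon\mathcal N\to\Set^{C_2}$ and a set $\cO$ of objects of $\mathcal N$. For $o\in\cO$ we require that $\col o$ is a single orbit and that
\[
X(o):=\mathcal N(o,X)\to\Set^{C_2}(\col o,\col X)
\]
is a bijection. Every orbit in any $\col X$ must be isomorphic to some $\col o$.
\item Two sets $I_0$ and $J_0$ of maps which are bijective on colors.
\end{itemize}
Put $I=I_0\cup\{\varnothing\to o\mid o\in\cO\}$. The \emph{cofibrations} are the retracts of relative $I$-cell complexes. The \emph{trivial fibrations} are the $I$-injective maps, that is, the $I_0$-injective maps which are surjective on each $(-)(o)$. A relative $J_0$-cell complex is called \emph{anodyne}, and $X$ is \emph{$J_0$-fibrant} if $X\to\ast$ is $J_0$-injective. We assume three axioms.
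\begin{enumerate}[({A}1)]
\item The maps in $J_0$ are cofibrations. The functor $u$ takes $I$ to cofibrations and $J_0$ to trivial cofibrations.
\item Trivial fibrations are underlying equivalences.
\item A $J_0$-injective underlying equivalence between $J_0$-fibrant objects is $I_0$-injective.
\end{enumerate}

Cofibrations are injective on colors, and anodyne maps are bijective on colors. A cofibration which is bijective on colors is a retract of a relative $I_0$-cell complex. Indeed, when we factor it by the small object argument for $I_0$, the second map is bijective on colors and hence a trivial fibration.

\begin{definition}
An \emph{interval} for $o\in\cO$ is a factorization
\[
o\amalg o\xrightarrow{(i_0,i_1)}E\longrightarrow o
\]
of the fold map, in which the first map is a cofibration that is bijective on colors and the second is an underlying equivalence.
\end{definition}

Intervals exist, by the small object argument for $I_0$ and (A2). We fix one, $E_o$, for each $o$. Note that $u$ takes $i_0$ and $i_1$ to trivial cofibrations.

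\begin{lemma}\label{lem transfer}
Consider a commutative square from $c\colon C\to D$ to $g\colon A\to B$, where $c$ is a cofibration that is bijective on colors and $g$ is an underlying equivalence. If $X$ is $J_0$-fibrant, then for every map $A\to X$ the composite $C\to A\to X$ extends along $c$.
\end{lemma}

\begin{proof}
Choose an anodyne map $B\to B'$ with $B'$ $J_0$-fibrant. Factor $A\to B'$ as an anodyne map $A\to A'$ followed by a $J_0$-injective map $p$. By (A3), $p$ is $I_0$-injective, so $D\to B'$ lifts to a map $D\to A'$ under $C$. Compose this with an extension of $A\to X$ to $A'$.
\end{proof}

For $X$ $J_0$-fibrant and $x,y\in X(o)$, write $x\sim y$ if $(x,y)\colon o\amalg o\to X$ extends over $E_o$.

\begin{lemma}\label{lem relation}
This is an equivalence relation, and it does not depend on the interval. It is reflected by underlying equivalences between $J_0$-fibrant objects.
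\end{lemma}

\begin{proof}
Let $o\amalg o\to A\to o$ be any factorization of the fold map whose second map is an underlying equivalence. By Lemma \ref{lem transfer} with $B=o$, a pair which extends over $A$ extends over every interval. Taking $A$ to be another interval proves independence. Taking $A$ to be $o$, or $E_o$ with its ends exchanged, or $E_o\amalg_oE_o$, proves reflexivity, symmetry and transitivity. In the last case $A\to o$ is an underlying equivalence because $E_o\to A$ is a pushout of $i_0$. For the final claim, apply Lemma \ref{lem transfer} to the given underlying equivalence $g\colon X\to Y$ and the identity map of $X$.
\end{proof}

The small object argument gives an accessible functor $X\mapsto X^f$ with $J_0$-fibrant values and a natural anodyne map $X\to X^f$. Define
\[
\pi_o(X)=X^f(o)/{\sim}.
\]
This is an accessible functor of $X$, and it is a natural quotient of $X(o)$. By Lemma \ref{lem relation}, it equals $X(o)/{\sim}$ when $X$ is $J_0$-fibrant, and it takes underlying equivalences to injections.

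\begin{theorem}\label{thm general}
There is a combinatorial model structure on $\mathcal N$, the \emph{unitary structure}, with the cofibrations above and the following properties.
\begin{enumerate}
\item The weak equivalences are the underlying equivalences which are surjective on $\pi_o$ for every $o\in\cO$.
\item The fibrant objects are the $J_0$-fibrant objects.
\item A map between fibrant objects is a fibration if and only if it is injective with respect to $J=J_0\cup\{i_0\colon o\to E_o\mid o\in\cO\}$.
\end{enumerate}
There is a second combinatorial model structure, the \emph{operadic structure}, with the same cofibrations and with the underlying equivalences as weak equivalences. Both are left proper if $\mathcal M$ is.
\end{theorem}

\begin{proof}
Let $\mathcal W$ be the class in (1). We apply Smith's theorem \cite[Proposition 2.2]{Bar}. It requires that $\mathcal W$ be accessible and accessibly embedded in the arrow category, satisfy two-out-of-three, and contain the trivial fibrations, and that the cofibrations in $\mathcal W$ be closed under pushouts and transfinite composition.

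The class $\mathcal W$ consists of those $f$ for which $uf$ is a weak equivalence and each $\pi_of$ is bijective. So it satisfies two-out-of-three and is closed under retracts. It is accessible and accessibly embedded, as a preimage of such classes under an accessible functor \cite[Proposition 2.5]{Bar}. It contains the trivial fibrations by (A2).

Let $D=B\amalg_AC$, where $A\to B$ is a cofibration. Since $A\to B$ is injective on colors, $B(o)\amalg C(o)\to D(o)$ is surjective. Hence if $\pi_oA\to\pi_oB$ is onto, then so is $\pi_oC\to\pi_oD$. Likewise, if $\pi_oA\to\pi_oC$ is onto, then so is $\pi_oB\to\pi_oD$. As $u$ preserves colimits and cofibrations, the first implication gives closure under pushouts and the second gives left properness. For a transfinite composite, every element of $(-)(o)$ of the colimit comes from some stage, and closure follows by induction. This establishes the unitary structure. Omitting $\pi_o$ from the argument gives the operadic structure.

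The maps in $J$ are trivial cofibrations. Since $i_0$ has a retraction, $X\to\ast$ is $J$-injective whenever $X$ is $J_0$-fibrant. So (2) and (3) follow once we show that a $J$-injective map $p\colon X\to Y$ between $J_0$-fibrant objects lifts against every trivial cofibration $i\colon A\to B$.

Given a lifting problem, choose anodyne maps $A\to A'$ and $A'\amalg_AB\to B'$ with $J_0$-fibrant targets. Extend $A\to X$ to $A'$, and then extend $A'\amalg_AB\to Y$ to $B'$. It suffices to solve the resulting problem for the trivial cofibration $A'\to B'$. Thus we may assume that $A$ and $B$ are $J_0$-fibrant.

For each orbit of $\col B$ outside $\col A$, choose $o\in\cO$ and $b\in B(o)$ mapping $\col o$ isomorphically onto it. By (1) there are $a\in A(o)$ and a map $E_o\to B$ with ends $ia$ and $b$. Attach all of these intervals to $A$ along $i_0$, to obtain a factorization $A\to A_1\to B$. The map $A_1\to B$ is an underlying equivalence and is bijective on colors. Factor it as an anodyne map $A_1\to A_2$ followed by a $J_0$-injective map $q$. By (A3), $q$ is $I_0$-injective. It is also bijective on colors, so it is a trivial fibration. Therefore $i$ is a retract of the relative $J$-cell complex $A\to A_2$, and $p$ lifts against it.
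\end{proof}

We will repeatedly use the following consequence of (1).
\begin{enumerate}[(S)]
\item An underlying equivalence which is surjective on each $(-)(o)$ is a weak equivalence of the unitary structure.
\end{enumerate}
Unless we say otherwise, model-categorical terms refer to the unitary structure. The operadic structure is a left Bousfield localization of it.

\section{The model structure for inner Kan complexes}\label{sec sets}

We now apply Theorem \ref{thm general} to $u\colon\PT\to\dSet$. Take $\cO=\{\epsilon,\TT[\eta]\}$, which has a single element when $\TT=\Xi$. Let $I_0$ consist of the inclusions $\partial\TT[S]\to\TT[S]$ with $S\neq\eta$, and let $J_0$ consist of the inner horn inclusions. All of these are bijective on colors.

Since $\Xi$ is an EZ-category \cite[Theorem 4.9]{HRY}, the cofibrations of $\widehat\Xi$ are the \emph{normal monomorphisms} \cite[\S7]{BM1}. These are the monomorphisms $A\to B$ such that the automorphisms of each $S$ act freely on the nondegenerate elements of $B_S\setminus A_S$. For $\Upsilon$ we have added $\varnothing\to\epsilon$ to the boundary inclusions.

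\begin{lemma}\label{lem axioms sets}
Axioms \textup{(A1)--(A3)} hold.
\end{lemma}

\begin{proof}
By Lemma \ref{lem trees}(1), the functor $\iota_!$ preserves cofibrations, so the maps in $J_0$ are cofibrations. The rest of (A1) follows from Lemma \ref{lem trees}(3) and the fact that $uo$ is a coproduct of copies of $\Omega[\eta]$. By adjunction, $p$ is an inner fibration if and only if $up$ is. Similarly, $p$ is a trivial fibration if and only if $up$ is one and $p$ is surjective on self-dual colors. This gives (A2).

For (A3), let $p\colon X\to Y$ be an inner fibration of inner Kan complexes with $up$ a weak equivalence. Define a dendroidal set $Z$ by letting an element of $Z_T$ be an element of $(uY)_T$ together with a lift to $X_\eta$ of the colors of its edges. Then $up$ factors as
\[
uX\xrightarrow{\ q\ }Z\xrightarrow{\ r\ }uY,
\]
and $r$ has unique lifts against all maps which are bijective on colors. It follows that $Z$ is an inner Kan complex, that $q$ is an inner fibration, and that $r$ induces isomorphisms on spaces of operations. The map $r$ is essentially surjective because $up$ is. By (D1), $r$ is a weak equivalence, and hence so is $q$.

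Since $q$ is bijective on colors, it induces an isomorphism of homotopy categories. So $q$ is a fibration, and therefore a trivial fibration. Thus both $q$ and $r$ lift against $\partial\Omega[T]\to\Omega[T]$ for $T\neq\eta$. By adjunction, $p$ is $I_0$-injective.
\end{proof}

\begin{definition}\label{def unitary}
Two self-dual colors of $X$ are \emph{unitarily equivalent} if they have the same class in $\pi_\epsilon(X)$. For an inner Kan complex, this means that they are the ends of a map $E_\epsilon\to X$.
\end{definition}

\begin{theorem}\label{thm sets}
The category $\PT$ has a left proper combinatorial model structure whose cofibrations are generated by the boundary inclusions and $\varnothing\to\epsilon$, and whose fibrant objects are exactly the inner Kan complexes.

A map $f$ is a weak equivalence if and only if $uf$ is one and every self-dual color of the target is unitarily equivalent to the image of a self-dual color. A map $p$ between inner Kan complexes is a fibration if and only if it is an inner fibration which lifts against $i_0\colon\epsilon\to E_\epsilon$ and, when $\TT=\Upsilon$, the map $up$ is a fibration.
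\end{theorem}

\begin{proof}
By Theorem \ref{thm general}, it remains only to interpret the conditions for $o=\Upsilon[\eta]$. By \eqref{eq linear}, $\iota_!\JJ$ is an interval for this object, and we take it as $E_o$. Then $\pi_o(X)$ is the set of equivalence classes of colors of $uX^f$, on which every underlying equivalence is bijective. Lifting against $o\to E_o$ amounts to $up$ lifting against $\{0\}\to\JJ$.
\end{proof}

\begin{remark}
A model structure is determined by its cofibrations and fibrant objects \cite[Proposition E.1.10]{Joy}. So unitary equivalences are forced on us by normal monomorphisms and the inner horn condition. The difficulty noted in \cite{HRY} is also visible here. For $\TT=\Xi$, formula \eqref{eq linear} shows that $u\iota_!\JJ$ has infinite cyclic fundamental group, so $\iota_!(\{0\}\to\JJ)$ is not an underlying equivalence. Hence there is no model structure on $\widehat\Xi$ whose fibrations and weak equivalences are both created by $u$.
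\end{remark}

\section{Simplicial cyclic operads and the coherent nerve}\label{sec operads}

The key point of this section is that rigidification commutes with forgetting the cyclic structure (Proposition \ref{prop commute}). The model structure on cyclic operads and the Quillen equivalence then follow from Section \ref{sec general} and the rooted theory.

A simplicial cyclic operad $O$ has a set $\col O$ with an involution $c\mapsto c^\dagger$. It has a simplicial set of operations for each family of colors indexed by a nonempty finite set, functorially in bijections of the indexing set. There are identities $\id_c\in O(c^\dagger,c)$, and compositions which join two operations along a pair of dual entries whenever at least one entry remains. The axioms are given in \cite[\S2]{DCH2} and \cite[\S3]{DH}. The categories $\sCyc_\TT$ are locally presentable.

The forgetful functor $U\colon\sCyc_\TT\to\sOp$ is given by
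\[
UO(c_1,\dots,c_n;c)=O(c^\dagger,c_1,\dots,c_n).
\]
It has a left adjoint $F$ and a right adjoint $G$. For $\TT=\Upsilon$ the latter is described in \cite[\S3]{DH}. The colors of $GP$ are the pairs $(a,b)$ of colors of $P$, with $(a,b)^\dagger=(b,a)$, and
\begin{equation}\label{eq G}
GP\bigl((a_i,b_i)_{i\in K}\bigr)=\prod_{k\in K}P\bigl((a_i)_{i\neq k};b_k\bigr).
\end{equation}
The $k$th component of a composite is the composite in $P$ of the two components rooted toward $k$. A map out of an object of $\sCyc_\Xi$ lands in the self-dual colors. So for $\TT=\Xi$ the right adjoint is the full suboperad on the colors $(a,a)$. In both cases $U$ preserves colimits.

\subsection{The coherent nerve}
\begin{definition}\label{def nerve}
An element of $\fN(O)_S$ consists of an equivariant map from the arcs of $S$ to $\col O$, together with a map
\[
x_R\colon\Delta[1]^{\Int R}\to O(\Legs R)
\]
for each subgraph $R$ that has a vertex. Here the entries $\Legs R$ carry the given colors. If $e\in\Int R$ cuts $R$ into $R'$ and $R''$, we require that $x_R$ restricts on the face $t_e=1$ to the composite $x_{R'}\circ_ex_{R''}$.

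For $\phi\colon S'\to S$, the coloring of $\phi^*x$ is obtained by precomposition. The map $(\phi^*x)_R$ is constant at an identity if $\phi(R)$ is an edge. Otherwise
\[
(\phi^*x)_R(t)=x_{\phi(R)}(t'),\qquad t'_e=\max\{t_d\mid d\in\Int R,\ \phi(d)=e\},
\]
where $\max\varnothing=0$.
\end{definition}

On rooted trees these are the formulas for the coherent nerve $N(UO)$ of Moerdijk and Weiss \cite{MW}. Any composable pair of morphisms of $\Upsilon$ comes from $\Omega$: root the final target, pull the root back, and use (R). So $\fN O$ is a presheaf, and
\[
u\fN=NU.
\]
For $\Upsilon$ this is the construction studied in \cite{DH}. Since $\col\fN O=\col O$, it defines a functor $\fN\colon\sCyc_\TT\to\PT$ for both choices of $\TT$. This functor preserves limits and filtered colimits, so it has a left adjoint $\fC$.

Let $\alpha_X\colon W_!uX\to U\fC X$ be adjoint to the map $uX\to u\fN\fC X=NU\fC X$ given by the unit. If $g\colon X\to\fN O$ has adjoint $\hat g$, then $U\hat g\circ\alpha_X$ is adjoint to $ug$.

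\begin{proposition}\label{prop commute}
The map $\alpha_X$ is an isomorphism for every $X\in\PT$.
\end{proposition}

\begin{proof}
Both sides preserve colimits, so we may take $X=\TT[S]$. Mapping into a simplicial operad $P$, we must show that
\[
\fN(GP)_S\to\dSet(u\TT[S],NP)
\]
is a bijection. By Lemma \ref{lem trees}(2), an element of the target is a compatible family of elements of $NP$ indexed by the rooted subgraphs of $S$.

Such a family has two parts. The first is an arbitrary coloring of the arcs of $S$ (of its edges, if $\TT=\Xi$) by colors of $P$. The second is, for each rooted subgraph $(R,r)$ with a vertex, a map $y_{R,r}$ from $\Delta[1]^{\Int R}$ to the corresponding space of operations of $P$. On the face $t_e=1$, the map $y_{R,r}$ must be the composite of the maps for the two halves of $R$, both rooted toward $r$.

The coloring is the same thing as an equivariant coloring by colors of $GP$. By \eqref{eq G}, the maps $y_{R,r}$ for fixed $R$ are the components of one map $x_R\colon\Delta[1]^{\Int R}\to GP(\Legs R)$. By the description of composition in $GP$, the conditions on the $y_{R,r}$ are the components of the conditions in Definition \ref{def nerve}. The displayed map sends $(x_R)$ to $(y_{R,r})$, so it is a bijection.
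\end{proof}

In particular $X\to\fN\fC X$ is bijective on colors. The cyclic operads $\fC\epsilon$ and $\fC\TT[\eta]$ have one orbit of colors and only identity operations. We again denote them by $o\in\cO$.

\subsection{The model structure}
Let $C_n[K]$ be the simplicial operad with colors $0,\dots,n$ which is freely generated by a simplicial set $K$ of operations $(1,\dots,n)\to0$. For $n\geq0$, let $I_0$ consist of the maps $FC_n[\partial\Delta[m]]\to FC_n[\Delta[m]]$. Let $J_0$ consist of the analogous maps for horn inclusions. All of these are bijective on colors. The $I_0$-injective maps are the local trivial fibrations, and the $J_0$-injective maps are the local Kan fibrations.

\begin{lemma}\label{lem axioms operads}
Axioms \textup{(A1)--(A3)} hold for $U\colon\sCyc_\TT\to\sOp$, and \textup{(A3)} holds without its fibrancy hypothesis. The functor $\fC$ preserves cofibrations and intervals.
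\end{lemma}

\begin{proof}
By \eqref{eq G}, the functor $UG$ preserves local Kan fibrations and local trivial fibrations. Its left adjoint is $UF$, so $U$ takes $I_0$ to cofibrations and $J_0$ to trivial cofibrations. The operads $Uo$ are cofibrant, and local trivial fibrations are local Kan fibrations. This proves (A1). Axioms (A2) and (A3) are immediate from (D2).

The functor $\fN$ preserves trivial fibrations, since $u\fN=NU$ and $(\fN O)(o)=O(o)$. So $\fC$ preserves cofibrations. It also preserves colors. For an interval $E$, the map $U\fC E\to Uo$ is $W_!$ of a weak equivalence between cofibrant dendroidal sets, by Proposition \ref{prop commute}. Hence $\fC E$ is an interval.
\end{proof}

We define unitary equivalence of self-dual colors by $\pi_\epsilon$, as before. In this setting no fibrant replacement is needed.

\begin{lemma}\label{lem no replacement}
Two elements of $O(o)$ have the same class in $\pi_o(O)$ if and only if they are the ends of a map $H\to O$ from some interval $H$.
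\end{lemma}

\begin{proof}
One direction is Lemma \ref{lem relation}. Conversely, suppose that the elements are the ends of $E_o\to O^f$. Factor this as an anodyne map $E_o\to E'$ followed by a local Kan fibration. As $o$ is locally discrete, $E_o\to o$ extends to an underlying equivalence $E'\to o$. Put $H'=E'\times_{O^f}O$. The map $H'\to E'$ is bijective on colors, and it is a local weak equivalence by right properness of simplicial sets. Factor $o\amalg o\to H'$ as a relative $I_0$-cell complex $o\amalg o\to H$ followed by an $I_0$-injective map. The latter is bijective on colors, hence a trivial fibration. So $H$ is an interval, and $H\to O$ has the required ends.
\end{proof}

\begin{theorem}\label{thm operads}
The category $\sCyc_\TT$ has a right proper combinatorial model structure whose fibrant objects are the locally Kan cyclic operads. A map $f$ is a weak equivalence if and only if $Uf$ is one and every self-dual color of the target is unitarily equivalent to the image of a self-dual color. The fibrations are the local Kan fibrations which lift against $i_0\colon o\to H$ for every $o\in\cO$ and every interval $H$.
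\end{theorem}

\begin{proof}
Apply Theorem \ref{thm general}. For locally Kan $O$ we have $\pi_o(O)=\pi_o(\fN O)$, because $\fC E_o$ is an interval. So, as in Theorem \ref{thm sets}, the condition for $o=\Upsilon[\eta]$ is automatic for underlying equivalences.

Fibrations have the stated lifting properties, since $i_0$ is a trivial cofibration. For the converse, consider the last paragraph of the proof of Theorem \ref{thm general}. By Lemmas \ref{lem axioms operads} and \ref{lem no replacement}, it applies to an arbitrary trivial cofibration, provided that we allow arbitrary intervals $H$ in place of $E_o$. So every trivial cofibration is a retract of a cell complex built from $J_0$ and the maps $o\to H$.

For right properness, let $p\colon O\to P$ be a fibration and $w\colon Q\to P$ a weak equivalence. The projection $w'\colon Q\times_PO\to O$ is a local weak equivalence. Given $x\in O(o)$, choose $y\in Q(o)$ and an interval $H\to P$ from $px$ to $wy$. Lift it to an interval in $O$ from $x$ to some $x'$. Then $x'=w'(y,x')$, so $w'$ is surjective on $\pi_o$. The ends of an interval are equivalent in the underlying operad, so $Uw'$ is also essentially surjective.
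\end{proof}

\begin{example}
Suppose that $O$ is locally discrete. A map from an interval for $\epsilon$ factors through the dagger groupoid with two objects and one arrow between each ordered pair. So $x$ and $y$ are unitarily equivalent if and only if some unary operation $f\colon x\to y$ satisfies $f^\dagger f=\id_x$ and $ff^\dagger=\id_y$. In the opening example, the inclusion of the positive definite spaces is an underlying equivalence but not a weak equivalence.
\end{example}

\begin{theorem}\label{thm nerve}
The adjunction $\fC\colon\PT\rightleftarrows\sCyc_\TT\colon\fN$ is a Quillen equivalence for the unitary structures, and also for the operadic structures.
\end{theorem}

\begin{proof}
We know that $\fC$ preserves cofibrations. It takes inner horn inclusions to underlying equivalences by Proposition \ref{prop commute}, and these are weak equivalences by (S). It takes $i_0\colon o\to E_o$ to the inclusion of an end of an interval. So $\fN$ preserves fibrations between fibrant objects by Theorem \ref{thm general}(3), and the adjunction is Quillen.

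Let $X$ be cofibrant and $O$ locally Kan. Then $uX$ is cofibrant and $UO$ is fibrant. By (D2) and Proposition \ref{prop commute},
\begin{equation}\label{eq adjoint}
\begin{gathered}
\text{$X\to\fN O$ is an underlying equivalence}\\
\text{if and only if its adjoint $\fC X\to O$ is.}
\end{gathered}
\end{equation}
Take $O=(\fC X)^f$. The derived unit $X\to\fN O$ is then an underlying equivalence which is bijective on colors. Next, take any locally Kan $O$ and a trivial fibration $X\to\fN O$ with $X$ cofibrant. The derived counit $\fC X\to O$ is then an underlying equivalence which is surjective on each $(-)(o)$. Both are weak equivalences by (S).

For the operadic structures, $\fC$ preserves trivial cofibrations by Proposition \ref{prop commute}. Fibrant objects are locally Kan, so \eqref{eq adjoint} shows that we have a Quillen equivalence.
\end{proof}

The objects of $\widehat\Xi$ and $\sCyc_\Xi$ which admit a map to $\epsilon$ are the dagger simplicial sets and the dagger simplicial categories. On these, $\fC$ is the usual rigidification, with the dagger induced by reversal.

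\begin{corollary}\label{cor dagger}
The fibrant objects of the dagger Joyal model structure of \cite{A1} are exactly the dagger simplicial sets whose underlying simplicial set is a quasi-category.
\end{corollary}

\begin{proof}
In \cite[Theorems A and B]{A1}, the trivial fibrations of dagger simplicial sets are the underlying trivial Kan fibrations, and $\fC$ is a left Quillen equivalence to dagger simplicial categories. The weak equivalences of the latter are the local weak equivalences that are essentially surjective up to the relation given by \emph{natural dagger intervals}. These intervals are cofibrant two-object resolutions of the walking unitary, so they are intervals in our sense.

Thus the cofibrations of dagger simplicial sets in \cite{A1} agree with ours, and each weak equivalence of dagger simplicial categories there is one of ours. A left Quillen equivalence preserves and reflects weak equivalences between cofibrant objects. By Theorem \ref{thm nerve} and cofibrant replacement, every dagger Joyal equivalence is therefore a weak equivalence in $\widehat\Xi$. Hence dagger quasi-categories are fibrant, by Theorem \ref{thm sets}. The converse is proved in \cite{A1}.
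\end{proof}

\section{Complete Segal presheaves}\label{sec segal}

We now add a completeness condition to the Segal model structure of \cite[\S8]{HRY}, and compare the result with inner Kan complexes. Our use of the rows of a simplicial presheaf follows Joyal and Tierney \cite{JT}.

Let $\sPT=\mathbf{sSet}^{\TT^{op}}$. We view $X\in\sPT$ as a simplicial object $[n]\mapsto X^n$ of $\PT$. For $A\in\PT$, write $X(A)$ for the simplicial set $[n]\mapsto\PT(A,X^n)$. The inclusion $\disc\colon\PT\to\sPT$ has right adjoint $X\mapsto X^0$. Write $\partial_n$ for $\partial\Delta[n]\to\Delta[n]$, and $\square$ for the pushout-product.

Call $X\to Y$ a \emph{level equivalence} if $X(A)\to Y(A)$ is a weak equivalence whenever $A$ is representable or $A=\epsilon$. These functors $X\mapsto X(A)$ preserve filtered colimits, monomorphisms, pushouts along monomorphisms, and products with simplicial sets. The objects $A$ are cofibrant in $\PT$, so a map which lifts against all $i\mathbin\square\partial_n$ with $i\in I$ is a level equivalence. Smith's theorem therefore gives a left proper combinatorial simplicial model structure with these generating cofibrations and with the level equivalences as weak equivalences. We call it the \emph{level structure}. For $\Xi$ it is the Berger--Moerdijk Reedy structure used in \cite{HRY}. For $\Upsilon$ it also remembers the space of self-dual colors.

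\begin{definition}
The \emph{Rezk structure} on $\sPT$ is the left Bousfield localization of the level structure at the Segal core inclusions and the maps $i_0\colon o\to E_o$ for $o\in\cO$. Its fibrant objects are the \emph{complete Segal presheaves}. They are the level fibrant $X$ for which the maps
\[
X_S\to X(\Sc[S])\qquad\text{and}\qquad X(E_o)\to X(o)
\]
are weak equivalences.
\end{definition}

The localization exists and is simplicial \cite[Proposition A.3.7.3]{Lur}. For $\Xi$ it is obtained from the Segal model structure on $\mathbf{sSet}^{\Xi^{op}}$ in \cite[\S8.1]{HRY} by inverting one more map.

If $X$ is level fibrant, then $uX$ is Reedy fibrant. So by Lemma \ref{lem trees}(1) and (D3), we may replace Segal cores by inner horns in the definition. The functor $u$ preserves cofibrations and level equivalences, and it takes inner horn inclusions and the maps $i_0$ to trivial cofibrations of dendroidal sets. By (D3), it is left Quillen from the Rezk structure to the dendroidal Rezk structure.

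\begin{theorem}\label{thm segal}
The functor $\disc\colon\PT\to\sPT$ is a left Quillen equivalence to the Rezk structure.
\end{theorem}

\begin{proof}
The functor $\disc$ preserves cofibrations and takes $J$ to trivial cofibrations. By Theorem \ref{thm general}(3), it is left Quillen.

\emph{The counit.} Let $Z$ be cofibrant and fibrant. It lifts against $i\mathbin\square(\Delta[0]\to\Delta[n])$ for $i\in I$, so the maps $Z^n\to Z^0$ given by vertices are trivial fibrations. Hence the degeneracy $Z^0\to Z^n$ is a weak equivalence in $\PT$. The maps $i\mathbin\square\partial_n$ also generate the Reedy cofibrations of simplicial objects in $\PT$ \cite[\S15.6]{Hir}, so $Z^\bullet$ is Reedy cofibrant. Thus the map from the constant simplicial object $\disc Z^0$ to $[n]\mapsto\disc Z^n$ is a degreewise Rezk equivalence of Reedy cofibrant simplicial objects. Its realization is the counit $\disc Z^0\to Z$, which is therefore a Rezk equivalence \cite[Theorem 18.6.6]{Hir}.

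\emph{The unit.} Let $X\in\PT$ be cofibrant. An object of $\sPT$ is Rezk fibrant if and only if it lifts against the following maps:
\begin{itemize}
\item a generating set of level trivial cofibrations;
\item the maps $j\mathbin\square\partial_n$ with $j\in J_0$ and $n\geq0$;
\item the maps $i_0\mathbin\square\partial_n$ with $n\geq1$.
\end{itemize}
We can omit $n=0$ in the last family because $i_0$ has a retraction. Each of these maps is a Rezk trivial cofibration and is surjective on $\pi_0\bigl((-)(o)\bigr)$ for all $o\in\cO$. The small object argument thus gives a fibrant replacement $\disc X\to Z$, with $Z$ cofibrant, such that $X(o)\to\pi_0Z(o)$ is onto. We must show that $g\colon X\to Z^0$ is a weak equivalence.

By the first step and two-out-of-three, $\disc g$ is a Rezk equivalence between cofibrant objects. Then $u\disc g=\disc ug$ is a dendroidal Rezk equivalence. The source and target of $ug$ are cofibrant, so $ug$ is a weak equivalence by (D3).

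Finally, every element of $Z^0(o)$ is joined to one in the image of $g$ by an edge of the Kan complex $Z(o)$, that is, by an element of $Z^1(o)$. The two face maps $Z^1\to Z^0$ are left inverse to the weak equivalence $Z^0\to Z^1$, so they agree on $\pi_o$. Hence $g$ is surjective on $\pi_o$.
\end{proof}

\section{Hermitian structures on colors}\label{sec hermitian}

In this section we describe our homotopy theories in terms of the cyclic $\infty$-operads of Doherty and Hackney. We then use the description to show that unitary equivalence is not a finitary notion.

The operadic structure on $\widehat\Upsilon$ has the same weak equivalences as the model structure of \cite[Theorem A]{DH}. So it presents their $\infty$-category of cyclic $\infty$-operads, which we denote by $\Cyc_\infty$. For this structure $u$ is left Quillen. It is also right Quillen, by Theorem \ref{thm sets}. Hence
\[
\Core(Y)=\map_{\Cyc_\infty}(\Upsilon[\eta],Y)
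\]
is the $\infty$-groupoid of colors of $uY$, and the flip gives it an action of $C_2$. The functor $u$ preserves homotopy colimits and detects equivalences, and $u\Upsilon[\eta]$ consists of two copies of $\Omega[\eta]$ which the flip exchanges. So $\epsilon$ is the homotopy orbit object of $\Upsilon[\eta]$, and
\[
\Herm(Y):=\Core(Y)^{hC_2}\simeq\map_{\Cyc_\infty}(\epsilon,Y).
\]
This is the space of \emph{Hermitian colors} of $Y$. For $X\in\widehat\Upsilon$, let $\Pi(X)\subseteq\pi_0\Herm(X)$ be the set of components which contain a self-dual color of $X$. We write $\map_{un}$ for derived mapping spaces in the unitary structure.

\begin{theorem}\label{thm pairs}
The unitary structure on $\widehat\Upsilon$ presents the $\infty$-category of pairs $(Y,\Pi)$ with $Y\in\Cyc_\infty$ and $\Pi\subseteq\pi_0\Herm(Y)$. More precisely:
\begin{enumerate}
\item Two self-dual colors of $X$ are unitarily equivalent if and only if they lie in the same component of $\Herm(X)$.
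\item The map $\map_{un}(X,X')\to\map_{\Cyc_\infty}(X,X')$ is an equivalence onto the union of those components which carry $\Pi(X)$ into $\Pi(X')$.
\item Every pair $(Y,\Pi)$ is equivalent to $(X,\Pi(X))$ for some $X$.
\item The unitary structure on $\widehat\Xi$ presents the full subcategory of pairs for which $\Pi\to\pi_0\Core(Y)$ is onto. The operadic structure on $\widehat\Xi$ presents the full subcategory of $\Cyc_\infty$ on those $Y$ for which $\pi_0\Herm(Y)\to\pi_0\Core(Y)$ is onto.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y$ be fibrant in the operadic structure; in particular, $Y$ is an inner Kan complex. As $E_\epsilon$ is a cylinder on the cofibrant object $\epsilon$, we have $\pi_0\Herm(Y)=\pi_\epsilon(Y)$. If $X\to Y$ is an underlying equivalence, then $\pi_\epsilon(X)\to\pi_\epsilon(Y)$ is injective. This proves (1).

Given $\Pi\subseteq\pi_\epsilon(Y)$, form the $C_2$-set over $\col Y$
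\[
K=(C_2\times\col Y)\amalg\{y\in Y(\epsilon)\mid[y]\in\Pi\},
\]
where $C_2$ acts on the first summand through the left factor. Define $Y_\Pi$ by letting a map $A\to Y_\Pi$ be a map $A\to Y$ together with an equivariant lift of $\col A\to\col Y$ to $K$. The projection $p\colon Y_\Pi\to Y$ lifts against all maps which are bijective on colors, and it is surjective on colors. So $Y_\Pi$ is an inner Kan complex and $up$ is a trivial fibration. Since $\Pi(Y_\Pi)=\Pi$, this proves (3).

The map $p$ lifts against $\epsilon\to E_\epsilon$, because $\Pi$ is a set of unitary equivalence classes. So $p$ is a unitary fibration. The projections $Y_\Pi\times_YY_\Pi\to Y_\Pi$ are $I_0$-injective and have a section, so they are trivial fibrations. Hence $p$ is a homotopy monomorphism, and
\[
\map_{un}(X,Y_\Pi)\to\map_{un}(X,Y)\simeq\map_{\Cyc_\infty}(X,Y)
\]
is an inclusion of components. For cofibrant $X$, the component of $f\colon X\to Y$ is in the image if and only if $f$ lifts along the fibration $p$. This happens exactly when $f$ carries $\Pi(X)$ into $\Pi$. Finally, an operadic fibrant replacement $X'\to Y$ lifts to a map $X'\to Y_{\Pi(X')}$, which is a unitary weak equivalence. This proves (2).

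For (4), the inclusion $\widehat\Xi\subseteq\widehat\Upsilon$ has a right adjoint. It sends $Y$ to the subobject $Y^{sd}$ of elements all of whose colors are self-dual. Nonconstant morphisms of $\Xi$ lift uniquely to $\Upsilon$. Therefore each inner horn inclusion of $\Xi$, and each boundary inclusion with $S\neq\eta$, is a pushout of its counterpart for $\Upsilon$. So the inclusion preserves cofibrations and intervals, and it preserves and reflects both kinds of weak equivalence. In particular it is left Quillen for both structures.

For an inner Kan complex $Y$, the counit $Y^{sd}\to Y$ is fully faithful and is bijective on self-dual colors. It is thus a weak equivalence, of either kind, if and only if $\Pi(Y)\to\pi_0\Core(Y)$ is onto. This holds whenever $Y$ is a fibrant replacement of some $X\in\widehat\Xi$, so the derived unit $X\to Y^{sd}$ is a weak equivalence. Hence the inclusion is homotopically fully faithful, and its image is determined by this surjectivity condition. In the operadic case, note that $\Pi(Y)=\pi_0\Herm(Y)$ for fibrant $Y$.
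\end{proof}

By Theorems \ref{thm nerve} and \ref{thm segal}, the same descriptions hold for the other models. The extra generating cofibration $\varnothing\to\epsilon$ is what makes the comparison in (4) possible. Without it the inclusion is not left Quillen, even for categories \cite[Theorem D]{A1}.

\begin{proposition}\label{prop infinite}
Let $\TT=\Xi$.
\begin{enumerate}
\item Every interval for $\epsilon$ in $\widehat\Xi$ has nondegenerate elements on arbitrarily long linear trees.
\item The $\infty$-category presented by the three model categories of the Main Theorem is not compactly generated.
\end{enumerate}
\end{proposition}

\begin{proof}
An interval $E$ maps to $\epsilon$, so $uE$ is a simplicial set, and $|uE|$ is contractible. Reversal of linear trees gives an involution of $|uE|$. By normality it permutes the cells of positive dimension freely, so it has exactly two fixed points. But the fixed set of a cellular involution of this kind on a finite-dimensional contractible complex is acyclic modulo $2$, by P.~A.~Smith's theorem \cite[VII.10.5]{Bro}. This proves (1).

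For (2), regard a simplicial abelian group as a cyclic operad with one color, only unary operations, and trivial dagger. Its core is its classifying space, and its color is a homotopy fixed point. For $k\geq2$ let
\[
M_k=\prod_{n\geq k}K(\mathbb Z/2,n-1).
\]
The space of pointed self-equivalences of $K(\mathbb Z/2,n)$ is contractible. So $C_2$ acts trivially on each factor of $\Core(\fN M_k)\simeq\prod_{n\geq k}K(\mathbb Z/2,n)$, and
\[
\pi_0\Herm(\fN M_k)=\prod_{n\geq k}H^n(C_2;\mathbb Z/2)=\prod_{n\geq k}\mathbb Z/2.
\]
Let $X_k$ correspond under Theorem \ref{thm pairs} to $\fN M_k$ with $\Pi=\{(0,0,\dots),(1,1,\dots)\}$. The projections give a sequence $X_2\to X_3\to\cdots$. The two elements of $\Pi$ give two compatible families of maps $\epsilon\to X_k$, which lie in different components for every $k$. Each pullback $\epsilon\times_{X_k}\epsilon$ therefore has no colors, and so it is initial.

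The underlying $\infty$-operad of $X_\infty=\colim X_k$ is the colimit of the classifying spaces of the $M_k$, which is contractible. So $\Herm(X_\infty)$ is contractible, and both maps $\epsilon\to X_\infty$ are equivalences. Hence $\epsilon\times_{X_\infty}\epsilon\simeq\epsilon$ is not initial. Thus filtered colimits do not commute with pullbacks, as they would in a compactly generated $\infty$-category.
\end{proof}

\begin{thebibliography}{DCH2}

\bibitem[A1]{A1} K.~Akasaka, \emph{Models for dagger $(\infty,1)$-categories I: Dagger simplicial sets and unitary cores}, arXiv:2608.29730.

\bibitem[A2]{A2} K.~Akasaka, \emph{Models for dagger $(\infty,1)$-categories II: Dagger complete Segal spaces and the Joyal--Tierney equivalence}, arXiv:2609.06935.

\bibitem[A3]{A3} K.~Akasaka, \emph{Models for dagger $(\infty,1)$-categories III: Univalent flagged dagger $(\infty,1)$-categories and unitarily complete dagger Segal anima}, arXiv:2610.17311.

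\bibitem[Bar]{Bar} C.~Barwick, \emph{On left and right model categories and left and right Bousfield localizations}, Homology Homotopy Appl. \textbf{12} (2010), 245--320.

\bibitem[BM1]{BM1} C.~Berger and I.~Moerdijk, \emph{On an extension of the notion of Reedy category}, Math. Z. \textbf{269} (2011), 977--1004.

\bibitem[BM2]{BM2} C.~Berger and I.~Moerdijk, \emph{On the homotopy theory of enriched categories}, Q. J. Math. \textbf{64} (2013), 805--846.

\bibitem[Bro]{Bro} K.~S. Brown, \emph{Cohomology of groups}, Grad. Texts in Math. 87, Springer, 1982.

\bibitem[CM1]{CM1} D.-C. Cisinski and I.~Moerdijk, \emph{Dendroidal sets as models for homotopy operads}, J. Topol. \textbf{4} (2011), 257--299.

\bibitem[CM2]{CM2} D.-C. Cisinski and I.~Moerdijk, \emph{Dendroidal Segal spaces and $\infty$-operads}, J. Topol. \textbf{6} (2013), 675--704.

\bibitem[CM3]{CM3} D.-C. Cisinski and I.~Moerdijk, \emph{Dendroidal sets and simplicial operads}, J. Topol. \textbf{6} (2013), 705--756.

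\bibitem[DH]{DH} B.~Doherty and P.~Hackney, \emph{Models for cyclic infinity operads}, arXiv:2506.15622.

\bibitem[DCH1]{DCH1} G.~C. Drummond-Cole and P.~Hackney, \emph{A criterion for existence of right-induced model structures}, Bull. Lond. Math. Soc. \textbf{51} (2019), 309--326.

\bibitem[DCH2]{DCH2} G.~C. Drummond-Cole and P.~Hackney, \emph{Dwyer--Kan homotopy theory for cyclic operads}, Proc. Edinb. Math. Soc. \textbf{64} (2021), 29--58.

\bibitem[F+]{F} G.~Ferrer, B.~Hungar, T.~Johnson-Freyd, C.~Krulewski, L.~M\"uller, Nivedita, D.~Penneys, D.~Reutter, C.~Scheimbauer, L.~Stehouwer and C.~Vuppulury, \emph{Dagger $n$-categories}, arXiv:2403.01651.

\bibitem[GK]{GK} E.~Getzler and M.~M. Kapranov, \emph{Cyclic operads and cyclic homology}, Geometry, topology, \& physics, Int. Press, 1995, 167--201.

\bibitem[Hac]{Hac} P.~Hackney, \emph{Segal conditions for generalized operads}, arXiv:2208.13852.

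\bibitem[HRY]{HRY} P.~Hackney, M.~Robertson and D.~Yau, \emph{Higher cyclic operads}, Algebr. Geom. Topol. \textbf{19} (2019), 863--940.

\bibitem[HM]{HM} G.~Heuts and I.~Moerdijk, \emph{Simplicial and dendroidal homotopy theory}, Springer, 2022.

\bibitem[Hir]{Hir} P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem[Joy]{Joy} A.~Joyal, \emph{The theory of quasi-categories and its applications}, Quadern 45, CRM Barcelona, 2008.

\bibitem[JT]{JT} A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. \textbf{431} (2007), 277--326.

\bibitem[Lur]{Lur} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem[MW]{MW} I.~Moerdijk and I.~Weiss, \emph{On inner Kan complexes in the category of dendroidal sets}, Adv. Math. \textbf{221} (2009), 343--389.

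\bibitem[Sta]{Sta} A.~E. Stanculescu, \emph{Constructing model categories with prescribed fibrant objects}, arXiv:1208.6005.

\bibitem[SS]{SS} L.~Stehouwer and J.~Steinebrunner, \emph{Dagger categories via anti-involutions and positivity}, Theory Appl. Categ. \textbf{41} (2024).

\end{thebibliography}

\end{document}
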